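\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Harmonic curvature and nonnegative isotropic curvature]{Five-manifolds with harmonic curvature and nonnegative isotropic curvature are conformally flat or locally symmetric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

A Riemannian manifold has harmonic curvature if its curvature tensor is divergence-free. Einstein metrics and their products have this property, and so do locally conformally flat metrics of constant scalar curvature. A classical problem is to classify such manifolds under a positivity assumption on the curvature. S.~Tachibana \cite{Tachibana} showed that harmonic curvature and a nonnegative curvature operator force a compact manifold to be locally symmetric. H.~Tran \cite{Tran} extended this result to the case where only the Weyl tensor is harmonic. The assumption on the curvature operator was weakened by P.~Petersen and M.~Wink \cite{Petersen-Wink}, by G.~Colombo, M.~Mariani, and M.~Rigoli \cite{CMR}, and by X.~Li and P.~Petersen \cite{Li-Petersen}. Results for the curvature operator of the second kind can be found in \cite{Fu-Lu}.

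We are concerned with a curvature condition due to M.~Micallef and J.D.~Moore \cite{Micallef-Moore}. A curvature tensor $R$ in dimension $n \geq 4$ has nonnegative isotropic curvature if its components in any orthonormal four-frame satisfy
\[R_{1313} + R_{1414} + R_{2323} + R_{2424} - 2 \, R_{1234} \geq 0.\]
It has positive isotropic curvature if the inequality is always strict. This condition allows the Ricci tensor to have negative eigenvalues. We refer to \cite{Brendle-Tsiamis} for its topological consequences.

M.~Micallef and M.~Wang \cite{Micallef-Wang} proved that a compact four-manifold with harmonic Weyl tensor and nonnegative isotropic curvature is locally conformally flat or locally symmetric. In higher dimensions, S.~Brendle \cite{Brendle} settled the Einstein case. He showed that a compact Einstein manifold is locally symmetric if its isotropic curvature is nonnegative, and is a space form if its isotropic curvature is positive. We remove the Einstein assumption in dimension five. All manifolds are connected and without boundary.

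\begin{theorem}
\label{main.theorem}
Let $(M,g)$ be a compact five-manifold with harmonic curvature and nonnegative isotropic curvature. Then $(M,g)$ is locally conformally flat or locally symmetric. If the isotropic curvature is positive, then $(M,g)$ is locally conformally flat.
\end{theorem}

The first alternative cannot be omitted. There are conformally flat metrics of constant scalar curvature on $S^1 \times S^4$ which are close to a product metric and are not locally symmetric (cf. \cite{Derdzinski}). They have harmonic curvature and positive isotropic curvature.

By a theorem of D.~DeTurck and H.~Goldschmidt \cite{DeTurck-Goldschmidt}, a metric with harmonic curvature is real analytic in harmonic coordinates. Theorem \ref{main.theorem} is therefore a special case of the following result:

\begin{theorem}
\label{weyl.theorem}
The conclusions of Theorem \ref{main.theorem} hold for every compact, real analytic Riemannian five-manifold with harmonic Weyl tensor and nonnegative isotropic curvature.
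\end{theorem}

We do not know whether these statements hold in dimension $n \geq 6$, or whether analyticity can be dropped from Theorem \ref{weyl.theorem}. Analyticity is used only once, in Section \ref{final.section}.

Let us describe the proof. The Weyl tensor satisfies a Bochner formula with a cubic curvature term $P(R)$, and it suffices to show that $P(R) \geq 0$. In dimension four, this is an algebraic consequence of nonnegative isotropic curvature. In dimension five it is not, as we show by an example in Section \ref{four.section}. We use instead that the Schouten tensor is a Codazzi tensor, and we distinguish cases according to the multiplicities of its eigenvalues.

If there is only one eigenvalue, we deduce the inequality $P(R) \geq 0$ from the fact that Hamilton's ODE preserves nonnegative isotropic curvature.

If there are two simple eigenvalues, we split $P(R)$ into two four-dimensional Bochner terms and a remainder, which we estimate by Jensen's inequality.

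If there are two multiple eigenvalues, we use the Codazzi equation and the second Bianchi identity to diagonalize the curvature operator up to a single component. This component is bounded in terms of the diagonal ones.

If there is an eigenvalue of multiplicity four, the argument is global. The eigenspaces are tangent to a foliation with complete leaves, and a volume argument shows that the leaves are Einstein. It follows that the metric splits locally wherever the Weyl tensor is nonzero.

\section{Preliminary results}

We write $\langle R,S \rangle = \sum R_{ijkl} \, S_{ijkl}$ for the inner product of two algebraic curvature tensors, and $K_{ij} = R_{ijij}$ for the sectional curvatures in an orthonormal basis. The tensor of constant curvature $1$ is denoted by $I$. The Weyl tensor $W$ and the Schouten tensor $A = \frac{1}{n-2} \big ( \Ric - \frac{\scal}{2(n-1)} \, g \big )$ are related to $R$ by
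\[R_{ijkl} = W_{ijkl} + A_{ik} \, g_{jl} - A_{il} \, g_{jk} - A_{jk} \, g_{il} + A_{jl} \, g_{ik}.\]
Hamilton's quadratic map is given by
\[Q(R)_{ijkl} = \sum_{p,q} \big ( R_{ijpq} \, R_{klpq} + 2 \, R_{ipkq} \, R_{jplq} - 2 \, R_{iplq} \, R_{jpkq} \big ),\]
and $Q(R,S)$ denotes its polarization. We shall use the following facts.
\begin{itemize}
\item[(a)] The trilinear form $\langle Q(R,S),T \rangle$ is symmetric. If $W$ is trace-free, then so is $Q(W)$, and $Q(cI + W) = 2(n-1) \, c^2 I + Q(W)$ (see \cite{Huisken}, \cite{Bohm-Wilking}).
\item[(b)] The ODE $\frac{d}{dt} R = Q(R)$ preserves nonnegative isotropic curvature (see \cite{Brendle-Schoen}, \cite{Nguyen}).
\item[(c)] If $R$ has nonnegative isotropic curvature, then $\scal \geq 0$, and equality implies $W = 0$ (see \cite{Micallef-Wang}, Proposition 2.5).
\end{itemize}
For every algebraic curvature tensor $R$, we define
\[P(R) = 2 \sum_{i,j,k,l,p} \Ric_{ij} \, W_{iklp} \, W_{jklp} - \langle Q(W),W \rangle.\]
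By (a), the term $\langle Q(W),W \rangle$ may be replaced by $\langle Q(W),R \rangle$. The next formula is well known (cf. \cite{Tran}, \cite{Petersen-Wink}).

\begin{proposition}
\label{bochner}
If $(M,g)$ has harmonic Weyl tensor, then
\[\frac{1}{2} \, \Delta |W|^2 = |DW|^2 + P(R).\]
\end{proposition}

\textbf{Proof.}
The assumption is equivalent to $A$ being a Codazzi tensor. Hence $W$ is divergence-free and satisfies the second Bianchi identity. Commuting derivatives gives
\begin{align*}
\Delta W_{ijkl} &= \frac{1}{2} \sum_p \big ( \Ric_{ip} W_{pjkl} + \Ric_{jp} W_{ipkl} + \Ric_{kp} W_{ijpl} + \Ric_{lp} W_{ijkp} \big ) \\
&- Q(R,W)_{ijkl}.
\end{align*}
We take the inner product with $W$ and apply (a). \\

The algebraic inequality behind (b) was used in \cite{Brendle}, together with the maximum principle, to classify Einstein manifolds. We need a pointwise statement.

\begin{proposition}
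\label{einstein}
Let $R$ be an algebraic curvature tensor in dimension $n \geq 4$ with nonnegative isotropic curvature. If $\Ric$ is a multiple of $g$, then $P(R) \geq 0$.
\end{proposition}

\textbf{Proof.}
Let $\mathcal{K}$ be the set of all trace-free curvature tensors $W$ for which $I + W$ has nonnegative isotropic curvature. This set is compact by (c). In view of (c) and scaling, it suffices to show that
\[\langle Q(W),W \rangle \leq 2(n-1) \, |W|^2\]
for all $W \in \mathcal{K}$. The function $\langle Q(W),W \rangle / |W|^2$, extended by $0$ at the origin, is continuous. Suppose that its maximum $\mu$ over $\mathcal{K}$ exceeds $2(n-1)$, and let $W \neq 0$ be a point where it is attained.

By (a) and (b), the solution of Hamilton's ODE starting at $I + W$ has the form $c(t) \, (I + W(t))$, where $W(t) \in \mathcal{K}$ for small $t \geq 0$ and $W'(0) = Q(W) - 2(n-1) \, W$. Differentiating $\langle Q(W(t)),W(t) \rangle - \mu \, |W(t)|^2$ at $t = 0$, we obtain
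\begin{align*}
0 &\geq \langle 3 \, Q(W) - 2\mu \, W, \, Q(W) - 2(n-1) \, W \rangle \\
&= 3 \, |Q(W)|^2 - 2\mu^2 \, |W|^2 - 2(n-1)\mu \, |W|^2.
\end{align*}
The Cauchy-Schwarz inequality gives $|Q(W)| \geq \mu \, |W|$. Thus $\mu \, (\mu - 2(n-1)) \leq 0$, contrary to our assumption. \\

This recovers the inequality of Micallef and Wang:

\begin{corollary}
\label{dimension.four}
If $n = 4$ and $R$ has nonnegative isotropic curvature, then $P(R) \geq 0$.
\end{corollary}

\textbf{Proof.}
In dimension four, we have
\begin{equation}
\label{weyl.square}
\sum_{k,l,p} W_{iklp} \, W_{jklp} = \frac{1}{4} \, |W|^2 \, g_{ij}.
\end{equation}
Hence $P(R)$ does not depend on the trace-free part of $A$. Neither does the isotropic curvature, so Proposition \ref{einstein} applies. \\

Given four distinct indices $i,j,k,l$, we define numbers $a,m,y$ by
\begin{equation}
\label{amy}
a = K_{ij} + K_{kl}, \quad m + y = K_{ik} + K_{jl}, \quad m - y = K_{il} + K_{jk}.
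\end{equation}
We put
\begin{align}
\label{sigma}
\sigma(i,j,k,l) &= a \, (2y)^2 + (m+y) \, (a-m+y)^2 + (m-y) \, (a-m-y)^2 \\
&= 2m \, (a-m)^2 + (8a-2m) \, y^2. \notag
\end{align}
The first expression is symmetric in the three sums in (\ref{amy}). Hence $\sigma$ depends only on the set $\{i,j,k,l\}$. If $R$ has nonnegative isotropic curvature, then
\begin{equation}
\label{nic}
m \geq 0, \quad a + m + y \geq 2 \, |R_{iljk}|, \quad a + m - y \geq 2 \, |R_{ikjl}|.
\end{equation}
The following lemma is a form of Schur's inequality.

\begin{lemma}
\label{schur}
If $R$ has nonnegative isotropic curvature, then $\sigma(i,j,k,l) \geq 0$.
\end{lemma}

\textbf{Proof.}
This is clear if $4a \geq m$. Otherwise, we use the bound $|y| \leq a+m$ and the identity
\begin{equation}
\label{schur.identity}
2m \, (a-m)^2 + (8a-2m) \, (a+m)^2 = 8a^2 \, (a+2m).
\end{equation}
The right-hand side is nonnegative by (\ref{nic}). \\

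We call $R$ diagonal in an orthonormal basis if $R_{ijkl} = 0$ whenever $\{i,j\} \neq \{k,l\}$.

\begin{proposition}
\label{diagonal}
If $R$ is diagonal, then
\[P(R) = \frac{4}{n-2} \sum_{i<j<k<l} \sigma(i,j,k,l).\]
\end{proposition}

\textbf{Proof.}
The tensor $W$ is diagonal as well. Let $w_{ij} = W_{ijij}$. Then $\sum_{k,l,p} W_{iklp}^2 = 2 \sum_k w_{ik}^2$, and $Q(W)_{ijij} = 2 w_{ij}^2 + 2 \sum_k w_{ik} w_{jk}$ for $i \neq j$. Since $\Ric_{ii} = \sum_j K_{ij}$, this gives
\[P(R) = 4 \sum_{i<j} K_{ij} \sum_{k \neq i,j} (w_{ik} - w_{jk})^2.\]
The $n-2$ numbers $w_{ik} - w_{jk}$ in the inner sum add up to zero. Therefore,
\[\sum_{k \neq i,j} (w_{ik} - w_{jk})^2 = \frac{1}{n-2} \sum_{\substack{k<l \\ k,l \neq i,j}} (K_{ik} + K_{jl} - K_{il} - K_{jk})^2.\]
It remains to collect the six terms belonging to each set $\{i,j,k,l\}$. \\

Finally, we recall some properties of Codazzi tensors (see \cite{Besse}, Chapter 16). Suppose that $(M,g)$ has harmonic Weyl tensor, so that $C = DA$ is totally symmetric. Let $M_0$ be the open and dense set on which the number of distinct eigenvalues of $A$ is locally constant. Near each point of $M_0$, there is a smooth orthonormal frame of eigenvectors $e_q$ with smooth eigenvalues $\lambda_q$. If we put $\Gamma_{pqr} = g(D_{e_p} e_q,e_r)$, then
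\begin{equation}
\label{codazzi}
C_{pqr} = (\lambda_q - \lambda_r) \, \Gamma_{pqr} + e_p(\lambda_q) \, \delta_{qr}.
\end{equation}

\begin{theorem}[A.~Derdzi\'nski and C.L.~Shen \cite{Derdzinski-Shen}]
\label{derdzinski.shen}
Let $X,Y,Z$ be eigenvectors of a Codazzi tensor at some point, with eigenvalues $\lambda,\mu,\nu$. If $\nu \notin \{\lambda,\mu\}$, then $R(X,Y,Z,\cdot) = 0$.
\end{theorem}

In the next three sections, $(M,g)$ is a smooth five-manifold with harmonic Weyl tensor and nonnegative isotropic curvature.

\section{Two simple eigenvalues}

Fix a point at which $A$ has two simple eigenvalues. Let $e_4,e_5$ be corresponding unit eigenvectors, and let $V$ be their orthogonal complement. We regard
\[h_4 = R(\cdot,e_4,\cdot,e_4), \qquad h_5 = R(\cdot,e_5,\cdot,e_5)\]
as symmetric endomorphisms of $V$. By Theorem \ref{derdzinski.shen}, they commute with $\Ric|_V$. Moreover, a component of $R$ vanishes if one of the indices $4,5$ occurs in it exactly once. We define
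\begin{align*}
B &= \tfrac{1}{2} \, \big ( \tr(h_4+h_5) \, \id - h_4 - h_5 \big ), \\
E &= h_4 - h_5, \\
F &= \big ( \tfrac{1}{2} \tr(\Ric|_V + h_4 + h_5) + K_{45} \big ) \, \id - \Ric|_V.
\end{align*}
Then $B$ and $E$ commute with $F$. For any orthonormal basis $\{e_i,e_j,e_k\}$ of $V$, the numbers (\ref{amy}) associated with the indices $i,j,4,5$ are
\begin{equation}
\label{amy.2}
a = F_{kk} - 2 B_{kk}, \quad m = B_{kk}, \quad y = \tfrac{1}{2} \, (E_{ii} - E_{jj}).
\end{equation}
In particular, $B$ and $F$ are positive semidefinite by (\ref{nic}). Let
\[G = \tfrac{1}{4} \, (\tr(E) \, \id - E)^2 - \mathrm{adj}(E),\]
where $\mathrm{adj}(E)$ is the adjugate of $E$. If $E$ is diagonal, then so is $G$, and $G_{kk} = y^2$.

\begin{lemma}
\label{splitting}
Let $R'$ and $R''$ be the restrictions of $R$ to $V \oplus \mathbb{R} e_4$ and $V \oplus \mathbb{R} e_5$. Then
\[\tfrac{3}{4} \, P(R) = \tfrac{1}{2} \, P(R') + \tfrac{1}{2} \, P(R'') + \tr \big ( 2B \, (F-3B)^2 + G \, (8F-18B) \big ).\]
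\end{lemma}

\textbf{Proof.}
The data $K_{45},F,B,E$ determine $R$ linearly. Indeed, $B$ and $E$ determine $h_4$ and $h_5$, and the sectional curvatures of $V$ are then given by (\ref{amy.2}). We fix $K_{45}$, $F$, and an orthonormal eigenbasis of $F$, and we let $B$ and $E$ range over all symmetric endomorphisms that commute with $F$. The difference between the two sides is a polynomial $\Phi(B,E)$ of degree at most $3$. It is invariant under conjugation by the centralizer of $F$ in $O(V)$.

If $B$ and $E$ are both diagonal, then $R$ is diagonal. In this case, $\Phi(B,E) = 0$ by (\ref{sigma}), (\ref{amy.2}), and Proposition \ref{diagonal}, applied in dimensions five and four. Hence every bihomogeneous component $\Phi_0$ of $\Phi$ vanishes on pairs of diagonal matrices.

Now $\Phi_0$ has degree at most $1$ in one of its arguments, say in $B$. After conjugation, we may assume that $E$ is diagonal. Averaging over the diagonal matrices with entries $\pm 1$ replaces $B$ by its diagonal part and leaves $\Phi_0(B,E)$ unchanged. Thus $\Phi_0 = 0$. The same argument applies if $\Phi_0$ has degree at most $1$ in $E$. \\

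\begin{proposition}
\label{two.simple}
We have $P(R) \geq 0$ at every point where $A$ has two simple eigenvalues.
\end{proposition}

\textbf{Proof.}
By Corollary \ref{dimension.four}, we only need to show that the trace in Lemma \ref{splitting} is nonnegative. We compute it in an orthonormal basis which diagonalizes $F$ and $E$. Fix $k$, let $c = F_{kk} \geq 0$, and let $m$ and $y$ be as in (\ref{amy.2}). The function
\[\psi(x) = 2x \, \max\{3x-c,0\}^2\]
is convex on $[0,\infty)$ and satisfies $\psi(x) \leq 2x \, (c-3x)^2$ there. The endomorphism $B$ is positive semidefinite and preserves the eigenspace of $F$ containing $e_k$. Hence Jensen's inequality gives
\[\big ( 2B \, (F-3B)^2 \big )_{kk} \geq \psi(B)_{kk} \geq \psi(m).\]
The $k$-th term of the trace is therefore at least
\[\psi(m) + (8c-18m) \, y^2.\]
If $3m \leq c$, both summands are nonnegative. If $3m \geq c$, the expression equals $\sigma(i,j,4,5)$, which is nonnegative by Lemma \ref{schur}. \\

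\section{Two multiple eigenvalues}

We next consider a point of $M_0$ at which $A$ has two multiple eigenvalues $\lambda$ and $\mu$. We may assume that $e_1,e_2$ span the eigenspace of $\lambda$. Then either $e_3,e_4,e_5$ span the eigenspace of $\mu$, or $e_3,e_4$ span it and $e_5$ belongs to a simple eigenvalue $\nu$. In the following lemma, the indices $i,j$ refer to $\lambda$, and the indices $\alpha,\beta$ refer to $\mu$.

\begin{lemma}
\label{mixed}
There are symmetric matrices $u,v$ and a number $\kappa$ such that
\[R_{i\alpha j\beta} = u_{ij} \, \delta_{\alpha\beta} + \delta_{ij} \, v_{\alpha\beta} + \kappa \, (C_{i\alpha 5} \, C_{j\beta 5} + C_{i\beta 5} \, C_{j\alpha 5}).\]
If $\mu$ has multiplicity three, we may take $\kappa = 0$.
\end{lemma}

\textbf{Proof.}
By the Ricci identity and the symmetry of $C$, the tensor $(\lambda - \mu) \, R_{i\alpha j\beta}$ agrees up to sign with $(D_i C)_{j\alpha\beta} - (D_\alpha C)_{\beta ij}$. We have
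\[(D_i C)_{j\alpha\beta} = e_i(C_{j\alpha\beta}) - \sum_p \Gamma_{ijp} \, C_{p\alpha\beta} - \sum_p (\Gamma_{i\alpha p} \, C_{jp\beta} + \Gamma_{i\beta p} \, C_{j\alpha p}).\]
It follows from (\ref{codazzi}) that $C_{p\alpha\beta} = e_p(\mu) \, \delta_{\alpha\beta}$ and $C_{pij} = e_p(\lambda) \, \delta_{ij}$ for all $p$. Hence the first two terms are multiples of $\delta_{\alpha\beta}$. In the last sum, the indices $p$ belonging to $\mu$ contribute $e_j(\mu) \, (\Gamma_{i\alpha\beta} + \Gamma_{i\beta\alpha}) = 0$. If $p$ belongs to $\lambda$, then $\Gamma_{i\alpha p} = e_\alpha(\lambda) \, \delta_{ip} / (\mu - \lambda)$, so these indices contribute a multiple of $\delta_{ij}$. If there is a third eigenvalue $\nu$, then $p = 5$ contributes
\[\frac{1}{\mu - \nu} \, (C_{i\alpha 5} \, C_{j\beta 5} + C_{i\beta 5} \, C_{j\alpha 5}).\]
The term $(D_\alpha C)_{\beta ij}$ is treated in the same way. This proves the formula for some matrices $u$ and $v$. By Theorem \ref{derdzinski.shen}, we have $R_{ij\alpha\beta} = 0$. Hence $R_{i\alpha j\beta}$ is symmetric in $i,j$ and in $\alpha,\beta$, and we may symmetrize $u$ and $v$. \\

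\begin{proposition}
\label{two.three}
We have $P(R) \geq 0$ at every point of $M_0$ where the multiplicities are $2$ and $3$.
\end{proposition}

\textbf{Proof.}
We choose the frame so that $u$ and $v$ are diagonal. The restriction of $R$ to the eigenspace of $\mu$ has Ricci tensor $\Ric_{\alpha\beta} - \tr(u) \, \delta_{\alpha\beta} - 2 v_{\alpha\beta}$, which is diagonal. As this space has dimension three, the restriction itself is diagonal. By Theorem \ref{derdzinski.shen} and Lemma \ref{mixed}, so is $R$. We now apply Proposition \ref{diagonal} and Lemma \ref{schur}. \\

For the rest of this section, we assume that the multiplicities are $2$, $2$, and $1$. Let $Z$ be the algebraic curvature tensor with $Z_{1324} = Z_{1423} = 1$ and $Z_{1234} = 0$, whose components vanish unless the indices are a permutation of $1,2,3,4$. Note that $Z$ is trace-free.

\begin{lemma}
\label{normal.form}
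The frame can be chosen so that, at the given point, $R = R_0 + \tau Z$, where $R_0$ is diagonal and
\[4 \, |\tau| \leq |K_{13} + K_{24} - K_{14} - K_{23}|.\]
\end{lemma}

\textbf{Proof.}
By the singular value decomposition, we may assume that
\[C_{135} = c_1 \geq 0, \quad C_{245} = c_2 \geq 0, \quad C_{145} = C_{235} = 0.\]
Lemma \ref{mixed} gives
\[R_{1324} = R_{1423} = \kappa \, c_1 c_2, \qquad K_{13} + K_{24} - K_{14} - K_{23} = 2\kappa \, (c_1^2 + c_2^2).\]
Thus $\tau = \kappa \, c_1 c_2$ satisfies the stated bound. Using Lemma \ref{mixed} and the relations $\Ric_{12} = \Ric_{34} = 0$, we also obtain
\begin{align*}
R_{1323} = R_{1424} &= u_{12}, & R_{1525} &= -2 u_{12}, \\
R_{1314} = R_{2324} &= v_{34}, & R_{3545} &= -2 v_{34}.
\end{align*}
All other off-diagonal components vanish by Theorem \ref{derdzinski.shen}. It remains to arrange that $u_{12} = v_{34} = 0$.

The functions $R_{2315}$, $R_{3115}$, and $R_{1215}$ vanish near the given point. The corresponding components of $DR$ therefore consist of connection terms only. By (\ref{codazzi}) and Theorem \ref{derdzinski.shen}, they are
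\begin{align*}
(D_1 R)_{2315} &= -\Gamma_{135} \, R_{2515} - \Gamma_{153} \, R_{2313} = \frac{3 c_1 u_{12}}{\mu - \nu}, \\
(D_2 R)_{3115} &= -\Gamma_{254} \, R_{3114} = -\frac{c_2 v_{34}}{\mu - \nu}, \\
(D_3 R)_{1215} &= -\Gamma_{315} \, R_{5215} = -\frac{2 c_1 u_{12}}{\lambda - \nu}.
\end{align*}
Their sum is zero by the second Bianchi identity. We may also interchange $e_1$ with $e_2$ and $e_3$ with $e_4$. Setting $r = 3 - 2 \, \frac{\mu - \nu}{\lambda - \nu}$, we arrive at
\begin{equation}
\label{relations}
r \, c_1 u_{12} = c_2 v_{34}, \qquad r \, c_2 u_{12} = c_1 v_{34}.
\end{equation}
This implies $(c_1^2 - c_2^2) \, v_{34} = 0$. Interchanging the roles of $\lambda$ and $\mu$ gives $(c_1^2 - c_2^2) \, u_{12} = 0$. We are done if $c_1 \neq c_2$.

If $c_1 = c_2 > 0$, we can rotate both planes by the same angle without changing the matrix $C_{i\alpha 5}$. In this way we achieve $u_{12} = 0$, and (\ref{relations}) then yields $v_{34} = 0$. If $c_1 = c_2 = 0$, we can diagonalize $u$ and $v$ independently. \\

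\begin{lemma}
\label{elementary}
Suppose that $m \geq 0$, $0 \leq t \leq |y|$, and $|y| + t \leq a + m$. Then
\[T := 2m \, (a-m)^2 + (8a-2m) \, y^2 + \tfrac{3}{2} \, (7a-3m) \, t^2 \geq 0.\]
\end{lemma}

\textbf{Proof.}
Note that $2t \leq a+m$. There are two cases.

\textit{Case 1:} $4a \leq m$. We have $y^2 \leq (a+m-t)^2 \leq (a+m)^2 - 3t^2$. By (\ref{schur.identity}),
\[T \geq 8a^2 \, (a+2m) + \tfrac{3}{2} \, (m-9a) \, t^2.\]
This is nonnegative if $9a \leq m$. Otherwise $a > 0$, and $t \leq \frac{5}{8} \, m$ gives $\frac{3}{2} \, t^2 \leq \frac{3}{4} \, m^2$. On the other hand,
\[8a^2 \, (a+2m) \geq 16 \, a^2 m \geq \tfrac{64}{81} \, m^2 \, (9a-m),\]
because $(9a-2m)^2 \geq 0$. Since $\frac{64}{81} > \frac{3}{4}$, it follows that $T \geq 0$.

\textit{Case 2:} $4a \geq m$. Since $y^2 \geq t^2$, we have
\[T \geq 2m \, (a-m)^2 + \tfrac{1}{2} \, (37a-13m) \, t^2.\]
This is nonnegative if $37a \geq 13m$. Otherwise $t \leq \frac{3}{4} \, m$. Writing $a = \frac{m}{4} + x$ with $x \geq 0$, we obtain
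\[T \geq m \, \big ( \tfrac{9}{128} \, m^2 + \tfrac{237}{32} \, mx + 2x^2 \big ) \geq 0.\]
This proves the lemma. \\

\begin{proposition}
\label{two.two.one}
We have $P(R) \geq 0$ at every point of $M_0$ where the multiplicities are $2$, $2$, and $1$.
\end{proposition}

\textbf{Proof.}
We write $R = R_0 + \tau Z$ as in Lemma \ref{normal.form}. Let $a,m,y$ be the numbers (\ref{amy}) associated with the indices $1,2,3,4$, and put $t = 2 \, |\tau|$. By (\ref{nic}) and Lemma \ref{normal.form}, they satisfy the assumptions of Lemma \ref{elementary}.

The reflection $e_1 \mapsto -e_1$ fixes $R_0$ and changes the sign of $Z$. Hence $P(R_0 + \tau Z)$ is even in $\tau$. Since $Z$ and $Q(Z)$ are trace-free, the coefficient of $\tau^2$ is
\[8 \sum_{i=1}^4 \Ric_{ii} - 3 \, \langle Q(Z),R_0 \rangle.\]
The sectional curvatures of $Q(Z)$ equal $-4$ on the planes $12$ and $34$, equal $2$ on the planes $13,14,23,24$, and vanish on the other coordinate planes. Therefore $\langle Q(Z),R_0 \rangle = 16 \, (m-a)$. Moreover, $\sum_{i=1}^4 \Ric_{ii} = 2a + 4m + \Ric_{55}$. It follows that
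\[P(R) = P(R_0) + 2 t^2 \, (8a - 2m + \Ric_{55}).\]

Nonnegative isotropic curvature implies $K_{12} + K_{13} + K_{25} + K_{35} \geq 0$. We sum this inequality over the eight permutations of $\{1,2,3,4\}$ that preserve the partition into $\{1,2\}$ and $\{3,4\}$. This gives $a + m + \Ric_{55} \geq 0$. Furthermore, $\frac{3}{4} \, P(R_0) \geq \sigma(1,2,3,4)$ by Proposition \ref{diagonal} and Lemma \ref{schur}. Consequently,
\[\tfrac{3}{4} \, P(R) \geq \sigma(1,2,3,4) + \tfrac{3}{2} \, (7a-3m) \, t^2.\]
The right-hand side is nonnegative by Lemma \ref{elementary}. \\

\section{An eigenvalue of multiplicity four}
\label{four.section}

In the remaining case, the inequality $P(R) \geq 0$ fails at the algebraic level. To see this, let $S$ be the curvature tensor of $\mathbb{CP}^2$ with holomorphic sectional curvature $4$, and let $0 < \varepsilon < \frac{2}{3}$. Define $R$ on $\mathbb{R}^4 \oplus \mathbb{R} e_5$ by
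\[R|_{\mathbb{R}^4} = S + \tfrac{1}{2} \, \varepsilon^2 I, \qquad R_{ijk5} = 0, \qquad R_{i5j5} = -\varepsilon \, \delta_{ij}\]
for $i,j,k \leq 4$. It suffices to test the isotropic curvature on frames of the form $\{e_1,e_2,e_3,s e_4 + \sqrt{1-s^2} \, e_5\}$, where $\{e_1,\hdots,e_4\}$ is an orthonormal basis of $\mathbb{R}^4$ and $s \in [0,1]$. The operator $S$ equals $2$ on $\Lambda^-$ and is nonnegative on $\Lambda^+$. Hence the isotropic curvature of such a frame is at least
\[2 \, (1-s)^2 + \tfrac{1}{2} \, \varepsilon^2 \, (1+s)^2 - 2\varepsilon \, (1-s^2) \geq 0.\]
However, $W$ is the Weyl tensor of $S$, and $P(R) = (3\varepsilon^2 - 2\varepsilon) \, |W|^2 < 0$.

We therefore argue globally. For the rest of this section, we assume that $M$ is compact and that $A$ has an eigenvalue of multiplicity at least four at every point. Let $\Omega$ be the open set where the trace-free part $A^\circ$ of $A$ is nonzero. On $\Omega$, we can write
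\[A = \lambda \, g + b \, e^\flat \otimes e^\flat,\]
where $e$ is a unit vector field defined up to sign and $b^2 = \frac{5}{4} \, |A^\circ|^2$. We put $N = D_e e$ and $H = -e(\lambda)/b$. The Codazzi equation gives
\begin{equation}
\label{structure}
X(\lambda) = 0, \qquad D_X e = -HX, \qquad X(b) = b \, g(N,X)
\end{equation}
for all $X \perp e$. In particular, $e^\perp$ is tangent to a foliation of $\Omega$ by umbilic hypersurfaces. We denote the connection of a leaf by $\nabla$, and we put $f = 1/b$. Thus $N = -\nabla f / f$.

The following lemma is analogous to the completeness of curvature surfaces in submanifold theory (cf. \cite{Reckziegel}).

\begin{lemma}
\label{leaves}
Let $L$ be a leaf. Then $H^2$ is constant on $L$, and there is a constant $\xi$ such that
\begin{equation}
\label{hessian}
\nabla^2 f = -f \, R(\cdot,e,\cdot,e) + (\xi - H^2 f) \, g
\end{equation}
on $L$. Moreover, $L$ is complete and $N$ is bounded on $L$.
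\end{lemma}

\textbf{Proof.}
By (\ref{structure}), the one-form $b \, e^\flat$ is closed. Locally, we write it as $dz$. Then $\lambda$ is a function of $z$, and $H = -\lambda'(z)$. Hence $H^2$ and $\xi := e(H)/b = -\lambda''(z)$ are constant on $L$. Differentiating the second equation in (\ref{structure}), we find
\[R(X,e,Y,e) = g(D_X N,Y) - g(N,X) \, g(N,Y) + (e(H) - H^2) \, g(X,Y)\]
for $X,Y \perp e$. This is equivalent to (\ref{hessian}).

Let $\gamma$ be a unit speed geodesic in $L$ of finite length. By (\ref{hessian}), the function $f \circ \gamma$ satisfies an inhomogeneous linear ODE with bounded coefficients, so it remains bounded. Therefore, $\gamma$ stays in a set of the form $\{|A^\circ| \geq \delta\}$ with $\delta > 0$, and converges to a point of $\Omega$. In a foliation chart around this point, $\gamma$ eventually lies in a single plaque, and can be continued. Thus $L$ is complete.

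Since $b$ is bounded, (\ref{hessian}) implies $\nabla^2 f / f \leq \Lambda \, g$ on $L$ for some constant $\Lambda > 0$. Along a complete unit speed geodesic, the function $\varphi = f'/f$ satisfies $\varphi' \leq \Lambda - \varphi^2$. As $\varphi$ is defined on all of $\mathbb{R}$, we must have $\varphi^2 \leq \Lambda$. This shows that $|N|^2 \leq \Lambda$ on $L$. \\

The trace-free part of (\ref{hessian}) also occurs in the study of critical points of the total scalar curvature. The divergence identity below is familiar from that context (cf. \cite{Hwang}). Our leaves need not be compact, so we use the identity on $\Omega$ instead of integrating over a leaf.

\begin{lemma}
\label{einstein.leaves}
We have $W(\cdot,\cdot,\cdot,e) = 0$ on $\Omega$. Every leaf is an Einstein manifold whose Weyl tensor is the restriction of $W$.
\end{lemma}

\textbf{Proof.}
Let $w = W(\cdot,e,\cdot,e)$. By the Gauss equation, the curvature tensor of a leaf $L$ is
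\begin{equation}
\label{gauss}
R|_L + H^2 \, I = W|_L + (2\lambda + H^2) \, I.
\end{equation}
Its Ricci tensor is $3 \, (2\lambda + H^2) \, g - w$. Hence $L$ has constant scalar curvature, and the contracted Bianchi identity gives $\dv_L w = 0$. By (\ref{hessian}), the trace-free part of $\nabla^2 f$ is $-f \, w$. The vector field $Y = w(N) = -w(\nabla f)/f$ therefore satisfies $\dv_L Y = |w|^2 + w(N,N)$. This implies
\[\dv_M Y = \dv_L Y - g(Y,N) = |w|^2.\]

The vector field $Y$ is globally defined on $\Omega$ and tangent to the leaves. By Lemma \ref{leaves}, each leaf is complete and $Y$ is bounded on it. Hence $Y$ generates a one-parameter group of diffeomorphisms $\Psi_t$ of $\Omega$. Since $\Omega$ has finite volume, the identity
\[\mathrm{vol}(\Omega) = \mathrm{vol}(\Psi_1(\Omega)) = \int_\Omega \exp \bigg ( \int_0^1 |w|^2 \circ \Psi_t \, dt \bigg ) \, d\mathrm{vol}\]
forces $w = 0$. The other components of $W(\cdot,\cdot,\cdot,e)$ vanish by Theorem \ref{derdzinski.shen}. The second statement now follows from (\ref{gauss}). \\

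\begin{proposition}
\label{four.one}
Suppose that $M$ is compact and that $A$ has an eigenvalue of multiplicity at least four at every point. Then $P(R) \geq 0$ on $M$.
\end{proposition}

\textbf{Proof.}
Proposition \ref{einstein} covers the points outside $\Omega$, and $P(R) = 0$ wherever $W = 0$. It remains to consider the open set $\Omega' = \Omega \cap \{W \neq 0\}$.

Let $L$ be a leaf which meets $\Omega'$. By Lemma \ref{leaves} and Lemma \ref{einstein.leaves}, $L$ is a complete Einstein four-manifold which does not have constant curvature. By (\ref{gauss}), it has nonnegative isotropic curvature. Its scalar curvature is positive by (c), so $L$ is compact by Myers' theorem. If $H \neq 0$ on $L$, then $L$ has positive isotropic curvature. This is impossible, since a compact Einstein manifold with positive isotropic curvature is a space form (see \cite{Micallef-Wang}, \cite{Brendle}). Thus $H = 0$ on $\Omega'$.

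Since $w = 0$, the Hessian $\nabla^2 f$ is a multiple of $g$. By the Ricci identity and (\ref{gauss}), there is a one-form $\theta$ on $L$ such that
\[W(X_1,X_2,X_3,\nabla f) = \theta(X_1) \, g(X_2,X_3) - \theta(X_2) \, g(X_1,X_3)\]
for all vectors $X_1,X_2,X_3$ tangent to $L$. Taking a trace gives $\theta = 0$. It follows from (\ref{weyl.square}) that $\nabla f = 0$ on $L \cap \Omega'$. Hence $N = 0$ on $\Omega'$.

We have shown that $e$ is parallel on $\Omega'$. Therefore, the Ricci tensor and the Weyl tensor of $R$ are those of $R|_L$, extended by zero. By Corollary \ref{dimension.four}, we obtain $P(R) = P(R|_L) \geq 0$. \\

\section{Proof of the main theorem}
\label{final.section}

We first combine the results of the preceding sections.

\begin{proposition}
\label{parallel}
Let $(M,g)$ be a compact, real analytic Riemannian five-manifold with harmonic Weyl tensor and nonnegative isotropic curvature. Then $W$ is parallel.
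\end{proposition}

\textbf{Proof.}
By the equality case of Okumura's inequality \cite{Okumura}, the function
\[9 \, |A^\circ|^6 - 20 \, \big ( \tr (A^\circ)^3 \big )^2\]
vanishes precisely at those points where $A$ has an eigenvalue of multiplicity at least four. This function is real analytic, so there are two possibilities.

\textit{Case 1:} The function vanishes identically. Then $P(R) \geq 0$ by Proposition \ref{four.one}.

\textit{Case 2:} The function is nonzero on an open and dense subset of $M_0$. At each point of this subset, either $A$ has two simple eigenvalues, or the multiplicities are $2,3$, or they are $2,2,1$. By Propositions \ref{two.simple}, \ref{two.three}, and \ref{two.two.one}, we have $P(R) \geq 0$ at these points. By continuity, $P(R) \geq 0$ on $M$.

In both cases, integrating the formula in Proposition \ref{bochner} gives $DW = 0$. \\

\textbf{Proof of Theorem \ref{weyl.theorem}.}
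A.~Derdzi\'nski and W.~Roter \cite{Derdzinski-Roter} proved that a Riemannian manifold of dimension at least four with parallel Weyl tensor is locally conformally flat or locally symmetric. Together with Proposition \ref{parallel}, this gives the first assertion.

Suppose now that $(M,g)$ is locally symmetric and has positive isotropic curvature. If $(M,g)$ is Einstein, then it is a space form by \cite{Brendle}. Otherwise, the eigenspaces of the Ricci tensor form a nontrivial parallel splitting of $TM$. There is no parallel splitting into subbundles of ranks $2$ and $3$, since a frame with $e_1,e_2$ in one summand and $e_3,e_4$ in the other would have zero isotropic curvature. Hence the universal cover is the product of $\mathbb{R}$ with a complete Einstein four-manifold of positive isotropic curvature. This factor is compact, and is therefore a round sphere. Thus $(M,g)$ is locally conformally flat. \\

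\textbf{Proof of Theorem \ref{main.theorem}.}
A metric with harmonic curvature has harmonic Weyl tensor and constant scalar curvature. By \cite{DeTurck-Goldschmidt}, it is real analytic with respect to the atlas of harmonic coordinates. Hence Theorem \ref{weyl.theorem} applies. \\

We close with a consequence for manifolds with finite fundamental group.

\begin{corollary}
Let $(M,g)$ be a compact five-manifold with harmonic curvature and positive isotropic curvature. If $\pi_1(M)$ is finite, then $(M,g)$ is a spherical space form.
\end{corollary}

\textbf{Proof.}
By Theorem \ref{main.theorem}, the universal cover is a compact, simply connected, locally conformally flat manifold. By Kuiper's theorem \cite{Kuiper}, it is conformally equivalent to the round sphere. A metric of constant scalar curvature in this conformal class is round by Obata's theorem \cite{Obata}. \\

\end{document}
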